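\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithm2e}

\newcommand{\size}[1]{\mathrm{size}(#1)}
\newcommand{\Gal}[1]{\mathrm{Gal}(#1)}
\newcommand{\Sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\Alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GaL}{\mathrm{\Gamma L}}

\title{Fitting Series and Simple Sections of Galois Groups in
Polynomial Time, and Related Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Let $f\in\Q[X]$ have degree $n$. Arvind and Kurur showed that
  nilpotence of $\Gal{f}$ can be tested in polynomial time. We compute
  in polynomial time, for solvable $\Gal{f}$, a polynomial for its
  quotient by each term of the Fitting series. We also obtain the
  $p$-lengths and a supersolvability test. For arbitrary $f$ we find
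  in polynomial time the prime factors of $\#\Gal{f}$, the primes
  whose Sylow subgroups are normal, and the least $d$ with
  $\Gal{f}\in\Gamma_d$. Finally, we compute generators of $\Gal{f}$ in
  time $2^{O(n)}\size{f}^{O(1)}$, where Landau's algorithm needs
  $2^{O(n\log n)}\size{f}^{O(1)}$. All the algorithms are
  deterministic and use no unproved hypothesis.
\end{abstract}

\section{Introduction}

Let $f\in\Q[X]$ be a polynomial of degree $n$ and let $G=\Gal{f}$.
Landau's algorithm~\cite{landau84} finds $G$ by constructing the
splitting field of $f$, whose degree can be $n!$. Whether $G$ can be
found in polynomial time is a well-known question; see Lenstra's
survey~\cite{lenstra92}. Arvind and Kurur~\cite{AK06} record as open
even the problem of improving on Landau's running time.

Some properties of $G$ can be decided without the splitting field.
Landau and Miller~\cite{LM85} did this for solvability, and Arvind and
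Kurur~\cite{AK06,AK12} for nilpotence. In this article we show that
much more of the structure of $G$ is accessible in polynomial time,
and we lower the cost of computing $G$ itself.

\subsection{Our results}

A \emph{polynomial for $G/N$}, where $N\unlhd G$, is a rational
polynomial whose splitting field is the fixed field of $N$. The
nilpotence test of~\cite{AK06} decides whether $G$ equals its Fitting
subgroup, the first term of its Fitting series. Our first result
(Theorem~\ref{thm-fitting}) computes in polynomial time, for solvable
$G$, a polynomial for $G/N$ for \emph{every} term $N$ of the Fitting
series and of the upper $p$-series. This gives the Fitting length and
the $p$-lengths, and tests for supersolvability and for a Sylow tower.
A polynomial for the quotient by the largest normal $p$-subgroup is
obtained for all $f$, solvable or not.

Our second result concerns the class $\Gamma_d$ of groups whose
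nonabelian composition factors embed in $S_d$. In~\cite{AK06},
membership in $\Gamma_d$ is decided in time polynomial in $\size{f}$
and $n^d$, and the prime factors of $\#G$ are found within this time
if $G\in\Gamma_d$. We remove both the hypothesis and the dependence on
$d$. For every $f$ we find in polynomial time a list of simple groups
that has exactly the same simple sections as $G$
(Theorem~\ref{thm-sections}). From it we get the prime factors of
$\#G$ and the least $d$ with $G\in\Gamma_d$. Combined with the first
result, it tells us which Sylow subgroups of $G$ are normal, whereas
the nilpotence test tells us whether all of them are.

Our third result (Theorem~\ref{thm-exp}) computes generators of $G$,
for every $f$, in time $2^{O(n)}\size{f}^{O(1)}$. This is
asymptotically faster than Landau's algorithm in the worst case. It
rests on a decomposition theorem for arbitrary permutation groups
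(Theorem~\ref{thm-split}).

We do not obtain a polynomial-time algorithm for $G$ or for its order,
even when $G$ is a $2$-group. In particular, the second result does
not give the multiplicities of the prime factors.

\subsection{Presenting subgroups of the Galois group}

A polynomial is given by all its coefficients in binary, and
$\size{f}$ is the length of this list. After removing repeated factors
and scaling the roots, $f$ is monic, squarefree and integral. Let
$\Omega\subset\mathbb{C}$ be its set of roots and $\Q_f$ its splitting
field. Groups act on the right, and $B/A$ is the set of right cosets
of $A$ in $B$.

A subgroup $A\le G$ is \emph{presented} by an algebraic integer
$\theta_A\in\Q_f$ whose stabilizer is $A$. We store the minimal
polynomial of $\theta_A$ and an approximation that isolates it. The
coset $Ag$ is identified with the conjugate $\theta_A^g$, which
presents $g^{-1}Ag$. The \emph{height} of the presentation is
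$\max_g\log_2(2+|\theta_A^g|)$. The next lemma collects standard
techniques from~\cite{landau84,LM85,AK06}, with the height bounds that
our recursions need. It lets us handle subgroups of small index
without knowing any element of $G$.

\begin{lemma}[Proof in Appendix]\label{lem-tools}
  Let $A,B\le G$ be presented, with index at most $D$ and height at
  most $h$. The following tasks take time polynomial in $D$ and $h$
  (and in $b$, for the last).
  \begin{enumerate}
  \item Present $A\cap B$, with height $h+O(\log D)$, and list the
    $G$-orbit of $(\theta_A,\theta_B)$. If $A\le B$, list $B/A$ and,
    for fixed $k$, the $B$-orbits on $(B/A)^k$.
  \item Given cosets $Ag_1,\ldots,Ag_j$, present $C=\langle
    A,g_1,\ldots,g_j\rangle$, with height at most $[C:A](h+O(\log
    D))$. In particular, find the minimal overgroups of $A$ and, if
    $A\le B$, a maximal chain of subgroups from $A$ to $B$.
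  \item If $A\le B$, decide whether the group induced by $B$ on $B/A$
    has order at most $b$. If so, list its elements and present the
    kernel, with height $h+O(D\log(Db))$.
  \end{enumerate}
\end{lemma}

\subsubsection*{Earlier complexity results}

The bounds that we improve are the following.

\begin{theorem}[Landau~\cite{landau84}]
  The group $G$ can be computed in time polynomial in $\size{f}$ and
  $\#G$.
\end{theorem}

\begin{theorem}[Landau--Miller~\cite{LM85},
  Arvind--Kurur~\cite{AK06}]\label{thm-old}
  Solvability and nilpotence of $G$ can be decided in polynomial time.
  In time polynomial in $\size{f}$ and $n^d$ one can decide whether
  $G\in\Gamma_d$ and, if so, find the prime factors of $\#G$.
\end{theorem}

For nilpotent $G$, the journal version~\cite{AK12} also finds a
polynomial for each Sylow subgroup. Under the generalized Riemann
hypothesis, $\#G$ can be computed in polynomial time with a
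$\#\mathrm{P}$ oracle~\cite{AK03}. Symmetric and alternating Galois
groups can be recognized in polynomial time by their multiple
transitivity (see~\cite{lenstra92}), and we reuse that test.
Guo~\cite{guo17} applies the structure theory of primitive Galois
groups to a different problem, factoring modulo primes, with a running
time that depends on the large composition factors.

\section{Preliminaries}

For a group $H$ acting on a set and a subset $\Delta$, we write
$H_\Delta$ for the setwise and $H_{(\Delta)}$ for the pointwise
stabilizer. If $\Delta$ is invariant, $H^\Delta$ is the group induced
on it. For $A\le B$, the kernel of $B$ on $B/A$ is $\core_B(A)$, and
$\core(A)$ means $\core_G(A)$. Thus the minimal polynomial of
$\theta_A$ is a polynomial for $G/\core(A)$. The product of
polynomials for $G/N$ and $G/N'$ is a polynomial for $G/(N\cap N')$.

A group is \emph{involved} in $H$, or is a \emph{section} of $H$, if
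it is a quotient of a subgroup of $H$. A simple group involved in $H$
is involved in a composition factor of $H$. If $H$ is a permutation
group, it is also involved in $H^\Delta$ for some orbit $\Delta$. For
a maximal chain $A=U_0<\cdots<U_t=B$, we call the primitive groups
induced by $U_i$ on $U_i/U_{i-1}$ the \emph{steps} of the chain. The
group $B^{B/A}$ embeds in the iterated wreath product of the steps, so
each of its simple sections is involved in a step.

For a set $\pi$ of primes, $O_\pi(H)$ is the largest normal
$\pi$-subgroup of $H$, and $O^\pi(H)$ is the smallest normal subgroup
whose quotient is a $\pi$-group. The subgroup
$O_{\pi_1,\ldots,\pi_k}(H)$ is the preimage of
$O_{\pi_k}(H/O_{\pi_1,\ldots,\pi_{k-1}}(H))$. The Fitting subgroup
$F(H)$ is the largest nilpotent normal subgroup, and
\begin{equation}\label{eq-fit}
  F(H)=\bigcap_p O_{p',p}(H),
\end{equation}
where $p'$ is the set of primes other than $p$. The Fitting series is
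given by $F_0(H)=1$ and $F_{i+1}(H)/F_i(H)=F(H/F_i(H))$.
See~\cite{DH92} for these notions. We need four classical facts.

\begin{theorem}\label{thm-facts}
  \begin{enumerate}
  \item A solvable primitive group of degree $m$ has order at most
    $m^4$ {\rm\cite{palfy82,wolf82}}.
  \item A primitive group of degree $m$ that does not contain
    $\Alt{m}$ has order less than $4^m$ {\rm\cite{PS80}}.
  \item A solvable subgroup of $S_m$ has order at most $3^m$
    {\rm\cite{dixon67}}.
  \item The socle of a finite group normalizes every subnormal
    subgroup {\rm\cite{wielandt58}}.
  \end{enumerate}
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{lem-abelian}
  For $H\le S_m$, the product $a(H)$ of the orders of the abelian
  composition factors of $H$ is at most $3^m$.
\end{lemma}
\begin{proof}
  We show by induction that every finite group $H$ has a solvable
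  subgroup of order at least $a(H)$. Let $N$ be a minimal normal
  subgroup. If $N$ is abelian, take the preimage of such a subgroup of
  $H/N$. Otherwise let $H_1<H$ be the normalizer of a nontrivial Sylow
  subgroup of $N$. The Frattini argument gives $H_1N=H$. Hence
  $a(H_1)\ge a(H/N)=a(H)$, and induction applies to $H_1$. \qed
\end{proof}

\section{The Fitting series of a Galois group}

The nilpotence test of~\cite{AK06} climbs from a root stabilizer by
steps of index $p$. We also climb by steps of prescribed index, but we
start from a subgroup for which the climb always locates $O_\pi(G)$.
Any subnormal subgroup with trivial core will do. The first lemma
provides one of small index. Its fixed field is the composite of the
relative normal closures used by Landau and Miller~\cite{LM85}.

\begin{lemma}\label{lem-subnormal}
  Let $B=U_0<\cdots<U_t=G$ be a maximal chain, let
  $C_i=\core_{U_i}(U_{i-1})$, and put $s(B)=\bigcap_iC_i$, with
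  $s(G)=G$. Then $s(B)$ is the largest subnormal subgroup of $G$
  contained in $B$. If $G$ is solvable then $[G:s(B)]\le[G:B]^4$.
\end{lemma}
\begin{proof}
  Put $D_i=C_i\cap\cdots\cap C_t$ and $D_{t+1}=G$. Since $D_{i+1}\le
  U_i$ and $C_i\unlhd U_i$, we have $D_i\unlhd D_{i+1}$ and
  $[D_{i+1}:D_i]\le[U_i:C_i]$. Hence $s(B)=D_1$ is subnormal, and the
  index bound follows from Theorem~\ref{thm-facts}(1).

  Let $S\le B$ be subnormal in $G$. Its image in the primitive group
  $U_i/C_i$ is subnormal and fixes a point. The socle of $U_i/C_i$ is
  transitive and normalizes this image, so the image fixes every
  point. Thus $S\le C_i$ for all $i$. \qed
\end{proof}

Let $A\le G$. Replace $A$ by a minimal overgroup in which it has index
a $\pi$-number, and repeat for as long as such an overgroup exists. We
call any subgroup at which this process stops a
\emph{$\pi$-enlargement} of $A$. It need not be unique.

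\begin{lemma}\label{lem-enlarge}
  Let $B$ be a $\pi$-enlargement of $A$. Let $N\unlhd G$ be contained
  in $A$, and let $N'/N=O_\pi(G/N)$. Then $N'\le B$. If $A$ is
  subnormal and $N=\core(A)$, then $\core(B)=N'$.
\end{lemma}
\begin{proof}
  The index $[BN':B]$ divides $[N':N]$. If it were not $1$, a minimal
  overgroup of $B$ inside $BN'$ would continue the process. So $N'\le
  B$.

  For the second claim let $M=\core(B)$. The subgroup $M\cap A$ is
  subnormal in $M$, and its index $[MA:A]$ divides the $\pi$-number
  $[B:A]$. Passing to a normal subgroup of $\pi$-index does not change
  $O^\pi$, so $O^\pi(M)\le M\cap A$. As $O^\pi(M)$ is normal in $G$,
  it lies in $N$. Therefore $M/N$ is a $\pi$-group and $M\le N'$. \qed
\end{proof}

For a single prime, stabilizers of pairs of roots can take the place
of a subnormal subgroup. The reason is Wielandt's observation that the
$2$-closure of a $p$-group is a $p$-group~\cite{wielandt69}.

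\begin{lemma}\label{lem-pairs}
  For each $x\in\Omega^2$ let $B_x$ be a $\{p\}$-enlargement of $G_x$.
  Then $\bigcap_x\core(B_x)=O_p(G)$.
\end{lemma}
\begin{proof}
  Let $M$ be the intersection. It contains $O_p(G)$ by
  Lemma~\ref{lem-enlarge}. The $M$-orbit of $x$ has length
  $[MG_x:G_x]$, which divides $[B_x:G_x]$ and so is a power of $p$. A
  Sylow $p$-subgroup $P$ of $M$ is transitive on every such orbit.
  Hence $M$ and $P$ have the same orbits on $\Omega^2$.

  Let $P^*\ge P$ be a Sylow $p$-subgroup of $\Sym{\Omega}$. It is a
  direct product of iterated wreath products of cyclic groups of order
  $p$, and so it contains every permutation that preserves each of its
  orbits on $\Omega^2$. Thus $M\le P^*$, and $M$ is a normal
  $p$-subgroup of $G$. \qed
\end{proof}

\subsection{Computing the series}

Suppose first that $f$ is irreducible and $G$ is solvable. For
subnormal $A$, let $\mathrm{Up}(A,\pi)$ denote $s(B)$ for some
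$\pi$-enlargement $B$ of $A$. By Lemmas~\ref{lem-subnormal}
and~\ref{lem-enlarge}, this subgroup is subnormal, it contains $A$,
and its core is the preimage of $O_\pi(G/\core(A))$.

\begin{algorithm}[ht]
  \caption{The Fitting series}\label{alg-fitting}
  \KwIn{An irreducible $f$ with solvable Galois group $G$}
  \KwOut{Polynomials for $G/F_1(G),G/F_2(G),\ldots$}
  Choose a root $\alpha$, and put $W:=s(G_\alpha)$ and $A:=W$\;
  \While{$A\ne G$}{
    $A:=\bigcap_{p\le n}\mathrm{Up}(\mathrm{Up}(A,p'),\{p\})$\;
    Output the minimal polynomial of $\theta_A$\;
  }
\end{algorithm}

\begin{proposition}
  Algorithm~\ref{alg-fitting} is correct and takes polynomial time.
\end{proposition}
\begin{proof}
  Initially $A$ is subnormal with trivial core. An intersection of
  subnormal subgroups is subnormal, and its core is the intersection
  of their cores. By~\eqref{eq-fit}, after $i$ rounds $A$ is subnormal
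  with core $F_i(G)$.

  The steps of any maximal chain are solvable primitive groups, so
  Lemma~\ref{lem-tools} computes $s(B)$ in time polynomial in $[G:B]$
  and the height of $B$. In particular we get $W$, of index at most
  $n^4$ and of polynomial height. Every subgroup formed afterwards
  contains $W$. We present each of them afresh as an overgroup of $W$,
  by Lemma~\ref{lem-tools}(2), so that heights do not accumulate. As
  $A$ grows in every round, there are at most $4\log_2n$ rounds. \qed
\end{proof}

\begin{theorem}\label{thm-fitting}
  Given $f\in\Q[X]$ with Galois group $G$, a polynomial for $G/N$ can
  be computed in deterministic polynomial time in each of these cases:
  \begin{enumerate}
  \item $N=O_p(G)$, for a given prime $p$;
  \item $G$ is solvable and $N=F_i(G)$, for a given $i$;
  \item $G$ is solvable and $N=O_{\pi_1,\ldots,\pi_k}(G)$, for a given
    list of sets of primes up to $n$.
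  \end{enumerate}
\end{theorem}
\begin{proof}
  Part 1 follows from Lemmas~\ref{lem-tools} and~\ref{lem-pairs}. For
  irreducible $f$, part 2 is the proposition. Part 3 follows in the
  same way, by applying $\mathrm{Up}(\cdot,\pi_1),\ldots,
  \mathrm{Up}(\cdot,\pi_k)$ in turn, starting from $W$.

  In general, $G$ is a subdirect product of the Galois groups $G_j$ of
  the irreducible factors of $f$. In parts 2 and 3, $N$ is the largest
  normal subgroup in a class closed under subgroups, quotients and
  direct products. So $N$ is the intersection of the preimages of the
  corresponding subgroups of the $G_j$, and we multiply the
  polynomials obtained for the factors. \qed
\end{proof}

\begin{corollary}
  In polynomial time one can decide whether $G$ is supersolvable and
  whether it has a Sylow tower, and compute the Fitting length and all
  $p$-lengths of a solvable $G$.
\end{corollary}
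\begin{proof}
  We first test solvability. We have $N=G$ exactly when a polynomial
  for $G/N$ splits over $\Q$, and this gives the lengths. A solvable
  $G$ is supersolvable if and only if each $G/O_{p',p}(G)$ is abelian
  of exponent dividing $p-1$~\cite{DH92}. We check this on each
  irreducible factor of a polynomial for that quotient by
  Lemma~\ref{lem-tools}(3), since a transitive abelian group has order
  equal to its degree.

  The existence of a Sylow tower passes to quotients, so we may build
  one greedily. Having chosen $p_1,\ldots,p_k$, we look for a new
  prime $p\le n$ that does not divide the order of
  $G/O_{p_1,\ldots,p_k,p}(G)$, using Theorem~\ref{thm-old}. A tower
  exists exactly when all primes up to $n$ get chosen. \qed
\end{proof}

\section{Extending the Landau--Miller test to all groups}

The $\Gamma_d$ test of~\cite{AK06} lists the elements of every step of
a maximal chain. Without a bound on $d$ the steps may be too large for
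this. We show that a large step can be traded for actions of much
smaller degree and for actions that can be recognized geometrically.

Call a permutation group $Y$ \emph{natural} if it is one of the
following.
\begin{itemize}
\item $\Alt{r}$ or $S_r$ on $r\ge25$ points.
\item A group of collineations of a finite projective space or
  classical polar space of rank at least $10$, acting on the points of
  the space and containing its simple classical group.
\end{itemize}
The points of a polar space are the singular $1$-spaces. In both cases
the socle $T$ of $Y$ is simple and $Y/T$ is solvable.

\begin{lemma}\label{lem-natural}
  Given the orbits of a transitive group $Y$ on $4$-tuples, we can
  decide in polynomial time whether $Y$ is natural. If it is, we can
  name its socle and find the prime factors of $\#Y$.
\end{lemma}
\begin{proof}
  In degree at least $25$, $Y$ contains the alternating group if and
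  only if it is $4$-transitive~\cite{cameron81}.

  In the projective case $Y$ is $2$-transitive, and $Y_{x,y}$ has two
  orbits on the remaining points. The smaller one, together with $x$
  and $y$, is the line $xy$. In the polar case $Y$ has two orbits on
  pairs of distinct points, one of which is collinearity $\perp$. With
  the convention $x\perp x$, the line through collinear $x,y$ is
  $\{x,y\}^{\perp\perp}$. So there are at most three candidate
  geometries, each invariant under $Y$. On each we check the
  Veblen--Young axioms or the Buekenhout--Shult axioms, including
  nondegeneracy and that lines have at least three points. We also
  check that the rank is at least $10$. A geometry that passes is
  classical (see~\cite{cameron91}).

  Suppose that a geometry passes. A $2$-transitive collineation group
  of a projective space of this rank contains the simple group. A
  collineation group of a polar space of this rank that is transitive
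  on noncollinear pairs either contains the simple group or preserves
  a quadratic extension field structure. These are Theorems I and IV
  of Cameron and Kantor, in the corrected form~\cite{CK}. The
  extension field groups are imprimitive on points. Our $Y$ is
  primitive, because collinearity and its complement are connected
  graphs. So $Y$ is natural.

  A line has $q+1$ points, where $\F_q$ is the underlying field. The
  number of points then determines a projective space. In a polar
  space of rank $r$, every maximal clique has $(q^r-1)/(q-1)$ points,
  and the total number of points is $(q^r-1)(q^{r-1+e}+1)/(q-1)$. The
  parameter $e\in\{0,\frac12,1,\frac32,2\}$ determines the socle $T$,
  except when $e=1$ and $q$ is odd. In that case the space is
  symplectic if $\#\{x,y\}^{\perp\perp}>2$ for noncollinear $x,y$, and
  orthogonal otherwise.

  Finally, every prime dividing $2(q-1)$ divides $\#T$. So a prime
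  that divides $\#Y$ but not $\#T$ divides the order of the image of
  $Y$ in $\mathrm{Aut}(\F_q)$. If this image is nontrivial, take four
  collinear points whose cross ratio generates $\F_q$. The length of
  their $Y$-orbit is divisible by the order of the image. Hence the
  prime factors of $\#Y$ are those of $\#T$ and those of the orbit
  lengths. All of them are at most the degree of $Y$. \qed
\end{proof}

We now state the results on primitive groups that we use. They depend
on the classification of finite simple groups.

\begin{theorem}\label{thm-cfsg}
  Let $H\le\Sym{\Lambda}$ be primitive of degree $m$ and let
  $\alpha\in\Lambda$.
  \begin{enumerate}
  \item {\rm(O'Nan--Scott; see~\cite{LPS88})} The group $H$ is affine,
    or almost simple, or has socle $T_1\times\cdots\times T_r$ with
    $r\ge2$ and $T_i\cong T$ nonabelian simple. In the last case one
    of the following holds.
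    \begin{enumerate}
    \item[(a)] $\Lambda=\Delta^r$ and $H\le\Sym{\Delta}\wr S_r$, with
      $T_i$ acting transitively on the $i$th coordinate and trivially
      on the others.
    \item[(b)] $m\ge(\#T)^{r/2}$, each $T_i\cap H_\alpha$ is trivial,
      and $T$ is involved in $H_\alpha$.
    \end{enumerate}
  \item {\rm\cite{LS99}} If $H$ is almost simple, then $\#H\le
    m^{O(1)}$, or $H$ has alternating socle and acts on subsets or on
    partitions into equal parts, or $H$ has classical socle and acts
    on one of the following: subspaces, or nested or disjoint pairs of
    subspaces of complementary dimensions, in the linear case; totally
    singular subspaces, nondegenerate subspaces, or nonsingular
    $1$-spaces; quadratic forms, in the symplectic case in
    characteristic $2$.
  \item {\rm\cite{BLS13}} A maximal subgroup of an almost simple group
    has $6$ generators. A simple group has $2$ generators.
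  \end{enumerate}
\end{theorem}

\begin{theorem}[Aschbacher~\cite{asch84}, Liebeck~\cite{liebeck85};
  see~\cite{KL90}]\label{thm-asch}
  Let $V=\F_q^d$, with $d$ large, carry a nondegenerate classical form
  or the zero form. Let $L\le\GaL(V)$ preserve the form up to scalars
  and field automorphisms. If $L$ does not contain the quasisimple
  group of the form, then one of the following holds.
  \begin{enumerate}
  \item $L$ preserves a proper nonzero subspace or an extension field
    structure.
  \item $L$ preserves a direct sum decomposition into subspaces of
    equal dimension, a tensor decomposition, or, up to scalars, a
    subfield structure.
  \item Modulo scalars, $L$ lies in $S_{d+1}$ or $S_{d+2}$ acting on
    the fully deleted permutation module.
  \item $\#L\le q^{O(d)}$.
  \item $L$ preserves, in the same sense, a further form: a
    nondegenerate form if the given form is zero, or a quadratic form
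    if it is symplectic in characteristic $2$.
  \end{enumerate}
\end{theorem}

Here case 4 covers the normalizers of groups of symplectic type and
the remaining almost simple groups.

Fix a constant $j$. For $H\le\Sym{\Lambda}$, let $\mathcal{F}(H)$
consist of the subgroups generated by the stabilizer of a $j$-tuple of
points and $j$ further elements, repetitions being allowed. A
\emph{local action} of $H$ is the group induced by $B$ on $B/(A\cap
B)$, where $A,B\in\mathcal{F}(H)$. Examples are the actions of any
$B\in\mathcal{F}(H)$ on its orbits in $\Lambda$. If $H$ is primitive,
then $H_\alpha$ and $H$ belong to $\mathcal{F}(H)$.

The next theorem is the key to the algorithm. Its affine case is close
to the known descriptions of large primitive linear groups, such as
the one in~\cite{JP11}.

\begin{theorem}\label{thm-local}
  There are absolute constants $j$ and $c$ with the following
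  property. Let $H$ be primitive of degree $m$, and let $S$ be a
  composition factor of $H$. Then either $S$ is cyclic of order
  dividing $m$, or $S$ is involved in a local action of $H$ that has
  order at most $m^c$, or has degree at most $m^{2/3}$, or is natural.
\end{theorem}
\begin{proof}
  Since $H$ is itself a local action, we may assume that $\#H>m^c$,
  with $c$ as large as we please. In particular $m$ is large.

  \smallskip\noindent\emph{Case 1: $H=V\rtimes L$ is affine.} The
  composition factors of $V$ have order dividing $m$, so let $S$ be a
  composition factor of the irreducible group $L=H_0$. Write
  $V=\F_q^d$ with $L\le\GaL_d(q)$ and $d$ minimal. As $\#L\le
  m^{d+1}$, the dimension $d$ is large. Apply Theorem~\ref{thm-asch}
  with the zero form, and apply it again with the new form whenever
  its case 5 occurs. Its cases 1 and 4 are excluded by our
  assumptions.

  In its cases 2 and 3, $L$ preserves a small set of nonzero vectors.
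  This is the set of vectors in the summands, or of pure tensors, or
  of multiples of vectors over the subfield, or of multiples of the
  differences $e_a-e_b$ in the permutation module. Its size is at most
  $dq^{d/2}$, $q^{d/2+2}$, $q^{d/2+1}$ or $q(d+2)^2$ respectively, and
  hence at most $m^{2/3}$. An orbit in this set spans $V$, so it gives
  a faithful local action of $L$.

  Otherwise $L$ contains the quasisimple group of the form, and
  induces a natural group $Y$ on the singular points. The stabilizer
  of a point $\langle v\rangle$ is generated by $H_{0,v}$ and two more
  elements, since it induces on $\langle v\rangle$ a subgroup of the
  metacyclic group $\GaL_1(q)$. So $Y$ is a local action. The kernel
  of $L\to Y$ consists of scalars, and every prime dividing $q-1$
  divides $\#Y$. Hence $S$ is involved in $Y$.

  \smallskip\noindent\emph{Case 2: the socle is $T_1\times\cdots\times
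    T_r$, nonabelian, with $r\ge2$.} The socle is transitive, so $S$
  is $T$ or a composition factor of $H_\alpha$. The set
  $\Sigma=\bigcup_i\alpha^{T_i}$ is invariant under $H_\alpha$. We
  claim that $\#\Sigma\le m^{2/3}$ and that $H_\alpha$ is faithful on
  $\Sigma$.

  In type (a), $\Sigma$ consists of the points that differ from
  $\alpha$ in at most one coordinate. Only the identity of the wreath
  product fixes them all, and $\#\Sigma\le r\,\#\Delta\le\sqrt
  m\log_2m$.

  In type (b) we have $r\ge7$, since otherwise $\#H\le
  r!\,(\#T)^{2r}\le720m^4$. So $\#\Sigma\le r\,\#T\le2m^{2/7}\log_2m$.
  Let $g$ fix $\Sigma$ pointwise. Then $u_t=t^gt^{-1}$ lies in
  $H_\alpha$ for all $t\in T_i$. If $T_i^g\ne T_i$, then
  $u_su_tu_{st}^{-1}=[s,t]$ lies in $T_i\cap H_\alpha=1$ for all
  $s,t\in T_i$, which is false. So $u_t\in T_i\cap H_\alpha=1$. Thus
  $g$ centralizes the transitive socle and fixes a point, and $g=1$.

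  By the claim, every simple group involved in $H_\alpha$ is involved
  in a local action of degree at most $m^{2/3}$. Only $S=T$ in type
  (a) remains. Let $\beta$ differ from $\alpha$ in just the first
  coordinate. The group $\langle H_{\alpha,\beta},T_1\rangle$ belongs
  to $\mathcal{F}(H)$. Its orbit through $\alpha$ is $\alpha^{T_1}$,
  which has at most $\sqrt m$ points, and $T_1$ is faithful on it.

  \smallskip\noindent\emph{Case 3: $H$ is almost simple with socle
    $T$.} The action is one of those listed in
  Theorem~\ref{thm-cfsg}(2). The alternating degree, or the dimension
  $d$ of the natural module $V$, is large, since otherwise $\#H$ is
  polynomial in $m$. Let $H^0$ be the subgroup of $H$ that acts on the
  points of the natural action of $T$. It is all of $H$ unless $T$ is
  linear and $H$ contains dualities, and then it has index $2$. So $S$
  is involved in the natural group $H^0$.

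  It suffices to find a tuple $x$ of bounded length such that $H_x$
  lies in the stabilizer $A\le H^0$ of a natural point. Indeed $A$ is
  maximal in $H^0$, so $A$ has $6$ generators and $H^0$ has $7$. Both
  then belong to $\mathcal{F}(H)$.

  Call a subset or subspace \emph{definable} if it is invariant under
  $H_x$ for some tuple $x$ of bounded length. Definability is
  preserved by translating by $T$, and by a bounded number of
  intersections, sums and orthogonal complements.

  Let $T$ be alternating. Two subsets that differ by one exchange
  define a point. Two partitions that differ by one exchange define
  the set of singletons of their common refinement. This set has size
  $2$ or $4$, and two suitable translates of it meet in a point.

  Let $T$ be linear. After dualizing if necessary, an element of
  $\Lambda$ is a subspace $E$, or a pair $\{E,E^*\}$, with $\dim E\le
  d/2$. Choose two elements whose subspaces $E$ meet in a point $z$.
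  This suffices if $H=H^0$. Otherwise, put $E^*=E$ in the case of
  single subspaces, which then have dimension $d/2$. Add three more
  elements with $z\le E$ whose subspaces $E^*$ span $V$. A duality
  fixing all five would map the intersection $z$ of the $E$ to the sum
  $V$ of the $E^*$, which is impossible.

  In the remaining cases $V$ carries a form. We first find a definable
  subspace of dimension $1$ or $2$, which is immediate if the elements
  of $\Lambda$ have this dimension. A totally singular $E$ of larger
  dimension has a translate meeting it in dimension $1$ or $2$:
  exchange an even number of its basis vectors with their hyperbolic
  partners. For nondegenerate $E$, choose a long root element $g$ of
  $T$ with $E^g\ne E$. As $g-1$ has rank at most $2$, the space
  $(E+E^g)\cap E^\perp$ has dimension $1$ or $2$. Two quadratic forms
  with the same polarization agree exactly on a hyperplane, whose
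  orthogonal complement is a point.

  Since $T$ is irreducible, a sum of at most three translates now
  gives a definable $F$ with $3\le\dim F\le6$. It contains a singular
  point $z$. Write $F=z\oplus F_1$. As $d$ is large, there is a linear
  isomorphism $\varphi$ from $F_1$ onto a totally singular subspace of
  $F^\perp$ that meets $F$ trivially. The space
  $F'=z\oplus\{v+\varphi(v):v\in F_1\}$ is isometric to $F$, and
  $F\cap F'=z$. By Witt's lemma some isometry maps $F$ to $F'$.
  Multiplying it by an isometry that fixes $F$ pointwise, we can bring
  it into the quasisimple group. Hence $z$ is definable. \qed
\end{proof}

\subsection{Finding the simple sections}

Algorithm~\ref{alg-sections} tries all local actions, so it need not
know which case of the proof applies. We write $\mathbb{Z}_p$ for the
group of order $p$.

\begin{algorithm}[ht]
  \caption{$\mathrm{Sections}(A,B)$}\label{alg-sections}
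  \KwIn{Presented subgroups $A\le B$ of $G$}
  Compute a maximal chain from $A$ to $B$\;
  \For{each step $H$ of the chain, of degree $m$}{
    Output $\mathbb{Z}_p$ for every prime $p$ dividing $m$\;
    \For{each local action $Y$ of $H$}{
      \uIf{$\#Y\le m^c$}{Output the composition factors of $Y$\;}
      \uElseIf{$Y$ is natural}{Output its socle, and $\mathbb{Z}_p$
        for every prime $p$ dividing $\#Y$\;}
      \ElseIf{$Y$ has degree at most $m^{2/3}$}{Call
        $\mathrm{Sections}$ on the pair of subgroups defining $Y$\;}
    }
  }
\end{algorithm}

\begin{theorem}\label{thm-sections}
  There is a deterministic polynomial-time algorithm that, given any
  $f\in\Q[X]$, outputs a list of simple groups, by name or by
  multiplication table, with the following property. A simple group is
  involved in $\Gal{f}$ if and only if it is involved in a member of
  the list.
\end{theorem}
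\begin{proof}
  Run $\mathrm{Sections}(G_\alpha,G)$ for every root $\alpha$. Each
  group in the output is a section of $G$. Conversely, a simple
  section of $B^{B/A}$ is involved in a composition factor of a step.
  By Theorem~\ref{thm-local} and induction on $[B:A]$, it is involved
  in an output of $\mathrm{Sections}(A,B)$. This proves correctness.

  Consider a call with $[B:A]=\mu\ge2$. We handle a subgroup of a step
  $H$ through its preimage in $G$. The stabilizer of a $j$-tuple has
  index at most $\mu^j$ in $H$, and a further generator matters only
  through its coset. So there are $\mu^{O(1)}$ local actions to try.
  Lemma~\ref{lem-tools} presents them, and together with
  Lemma~\ref{lem-natural} it performs the tests. If the input
  subgroups have index at most $D$ and height at most $h$, then the
  subgroups passed to the next call have index at most $\mu^{O(1)}D$
  and height at most $\mu^{O(1)}(h+\log D)$.

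  At depth $k$ of the recursion we have $\mu\le n^{(2/3)^k}$, and the
  product of these bounds is at most $n^3$. Hence there are $n^{O(1)}$
  calls, all indices are $n^{O(1)}$, and all heights are polynomial in
  $\size{f}$. \qed
\end{proof}

\begin{corollary}
  For every $f\in\Q[X]$ one can compute in deterministic polynomial
  time the prime factors of $\#G$, the primes $p$ for which $G$ is
  $p$-solvable, the primes $p$ for which a Sylow $p$-subgroup is
  normal, and the least $d$ with $G\in\Gamma_d$.
\end{corollary}
\begin{proof}
  Only primes $p\le n$ matter. Such a prime divides $\#G$ exactly when
  it divides the order of a listed group, and $G$ is $p$-solvable
  exactly when $p$ divides the order of no nonabelian listed group. A
  Sylow $p$-subgroup is normal exactly when $p\nmid\#(G/O_p(G))$. We
  test this on the polynomial from Theorem~\ref{thm-fitting}(1).

  A nonabelian simple section of $S_d$ embeds in $S_d$~\cite{KP00}.
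  Hence $G\in\Gamma_d$ if and only if each nonabelian listed group has
  a faithful action of degree at most $d$. The minimal degrees of the
  named groups are known~\cite[Table 4]{GMPS15}. For a group given by
  its table, we search through the subgroups with $6$ generators. \qed
\end{proof}

\section{Computing the Galois group in simply exponential time}

We shall extend the base field, by degree $2^{O(n)}$, so that the
roots fall into two parts of comparable size whose splitting fields
are linearly disjoint. Then we recurse on the parts. The halving
strategy is in the spirit of Luks's hypergraph isomorphism
algorithm~\cite{luks99}. The next theorem shows that such an extension
always exists. A partition $\Lambda=\Lambda_1\cup\Lambda_2$ is
\emph{balanced} if both parts have size at most $\frac34\#\Lambda$.

\begin{theorem}\label{thm-split}
  There is an absolute constant $\kappa\ge2$ such that, for every
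  $L\le\Sym{\Lambda}$ of degree $m\ge2$, some balanced partition
  satisfies $[L:L_{(\Lambda_1)}L_{(\Lambda_2)}]\le\kappa^m$.
\end{theorem}
\begin{proof}
  It is enough to prove this for a subgroup of index $2^{O(m)}$.

  \smallskip\noindent\emph{Step 1: making the blocks small.} Choose
  $Y\le L$ to maximize $\log_2\#Y+16\sum_\Delta\sqrt{\#\Delta}$, where
  $\Delta$ runs over the orbits of $Y$. Comparison with $L$ gives
  $[L:Y]\le2^{16m}$. On each orbit $\Delta$ with more than one point,
  choose a system of $r\ge2$ blocks of size $b\ge1$ on which $Y$
  induces a primitive group $H$. The orbits of the kernel refine those
  of $Y$, and on $\Delta$ they refine the blocks. Comparison with the
  kernel gives
  \[
  \log_2\#H\ \ge\ 16\,(r\sqrt b-\sqrt{rb})\ \ge\ 4r\sqrt b .
  \]
  So $H\ge\Alt{r}$ by Theorem~\ref{thm-facts}(2). From $\#H\le r^r$ we
  also get $r\ge16^{\sqrt b}\ge16b$.

  \smallskip\noindent\emph{Step 2: choosing the partition.} Pass to
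  the subgroup, of index at most $2^m$, that is even on each of these
  block systems. On the blocks it induces a subdirect product of
  alternating groups, which is a direct product of diagonal subgroups
  by Scott's lemma~\cite{scott80}. Call the union of the sets $\Delta$
  belonging to one diagonal a \emph{class}. Since $r>6$, the block
  systems in a class can be numbered so that they are permuted
  identically. The class is thus divided into $r$ \emph{columns} of
  equal size, each containing one block from each of its sets
  $\Delta$.

  If no class has more than $m/2$ points, a greedy choice of classes
  and fixed points gives a set $\Lambda_1$ of size between $m/4$ and
  $3m/4$. Otherwise let $\Lambda_1$ consist of $\lceil r/2\rceil$
  columns of the large class. In that case pass to the subgroup that
  induces $\Alt{\lceil r/2\rceil}\times\Alt{\lfloor r/2\rfloor}$ on
  its columns, at a cost of at most $2^{m+1}$ in the index, and cut
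  each $\Delta$ of the class in two. Put
  $\Lambda_2=\Lambda\setminus\Lambda_1$.

  We have arrived at a subgroup $Z$ and a balanced partition. Apart
  from fixed points, each $\Lambda_i$ is a disjoint union of
  $Z$-invariant sets $\Delta$. Each $\Delta$ consists of
  $r_\Delta\ge8b_\Delta$ blocks of size $b_\Delta$, on which $Z$
  induces $\Alt{r_\Delta}$. For $\Delta\subseteq\Lambda_1$ and
  $\Delta'\subseteq\Lambda_2$, the group $Z$ induces the full product
  $\Alt{r_\Delta}\times\Alt{r_{\Delta'}}$.

  \smallskip\noindent\emph{Step 3: the chief factors on one set.} Fix
  $\Delta$, with parameters $r$ and $b$. Let $K$ be the kernel of
  $Z^\Delta$ on the blocks, and fix a chief series of $Z^\Delta$
  through $K$. Call $Z^\Delta/K$ the \emph{top} factor. Let
  $E=M/M'=T_1\times\cdots\times T_t$ be a nonabelian factor of the
  series below $K$, with the $T_i$ simple. For a block $\beta$, the
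  image of $M\cap K_{(\beta)}$ in $E$ is normal, so it is a product of
  some of the $T_i$. We say that $\beta$ \emph{sees} the other $T_i$.
  This relation is $Z$-invariant.

  Every $T_i$ is seen by some block. Otherwise, since $T_i$ is
  perfect, it would lie in the image of the iterated commutator of all
  the groups $M\cap K_{(\beta)}$. But that commutator lies in
  $\bigcap_\beta K_{(\beta)}=1$.

  The product of the $T_i$ seen by $\beta$ is isomorphic to
  $MK_{(\beta)}/M'K_{(\beta)}$. So the product of the orders of all
  the simple groups seen by $\beta$, over the whole series, divides
  $\#K^\beta$ and hence $b!$. These orders are even and $2^b\nmid b!$,
  so $\beta$ sees fewer than $b$ of them. In particular $t\le rb$.

  Call $E$ \emph{wide} if every block sees every $T_i$, and
  \emph{narrow} otherwise. The product of the orders of the wide
  factors is at most $b!\le2^{\#\Delta}$. If $E$ is narrow then, as
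  $Z$ is transitive on the $T_i$, the blocks that see any given $T_i$
  form a nonempty proper subset. This subset has at least $r$ images
  under $Z$, so $t\ge r$.

  \smallskip\noindent\emph{Step 4: the common quotient.} Let
  $Q=Z/Z_{(\Lambda_1)}Z_{(\Lambda_2)}$. It is a quotient of both
  $Z^{\Lambda_1}$ and $Z^{\Lambda_2}$. By the Jordan--H\"older theorem
  with operators, a nonabelian chief factor $E=T_1\times\cdots\times
  T_t$ of $Q$ is $Z$-isomorphic to a factor in the series of some
  $\Delta\subseteq\Lambda_1$, and to one in the series of some
  $\Delta'\subseteq\Lambda_2$. Let $r,b$ and $r',b'$ be their
  parameters. We claim that one of these two factors is wide.

  They are not both top factors, since those have different
  centralizers in $Z$. One cannot be top and the other narrow, since
  then $t=1$ and $t>1$. Suppose that both are narrow. The pair of sets
  of blocks that see $T_1$ has at least $rr'$ images under
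  $\Alt{r}\times\Alt{r'}$. Hence $rr'\le t\le\min(rb,r'b')$. This
  gives $r'\le b<r\le b'<r'$, a contradiction, and the claim follows.

  Distinct nonabelian factors of a chief series of $Q$ have distinct
  centralizers, so they correspond to distinct wide factors. The
  product of their orders is therefore at most $2^m$. With
  Lemma~\ref{lem-abelian} we get $\#Q\le6^m$. \qed
\end{proof}

To construct field extensions we use relative invariants, as in
Stauduhar's method~\cite{stauduhar73}. Ours are sums with up to $n!$
terms, but Theorem~\ref{thm-split} lets us evaluate them quickly. For
groups given by generators we use the standard polynomial-time
algorithms for orders, membership, pointwise stabilizers, chief series
and centralizers of chief factors~\cite{KaLu90}.

\begin{lemma}\label{lem-sum}
  Given generators of $L\le\Sym{\Lambda}$, of degree $m$, and Gaussian
  integers $w(\alpha,\beta)$ of at most $\ell$ bits, the sum
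  $\sum_{g\in L}\prod_{\alpha\in\Lambda}w(\alpha,\alpha^g)$ can be
  computed in time $2^{O(m)}\ell^{O(1)}$.
\end{lemma}
\begin{proof}
  For $m\ge2$, find a partition as in Theorem~\ref{thm-split} by
  trying all of them. Put $L_1=L_{(\Lambda_2)}$ and
  $L_2=L_{(\Lambda_1)}$, and list representatives $\sigma$ of the
  cosets of $L_1\times L_2$ in $L$. The sum equals
  \[
  \sum_\sigma\ \prod_{k=1}^2\Bigl(\sum_{g\in L_k}\
  \prod_{\alpha\in\Lambda_k}w(\alpha,\alpha^{g\sigma})\Bigr).
  \]
  This reduces it to at most $2\kappa^m$ sums of the same kind, of
  degree at most $3m/4$. The recursion has $2^{O(m)}$ nodes, and all
  numbers have $O(m(\ell+\log m))$ bits. \qed
\end{proof}

From now on we assume that $X^2+1$ divides $f$. This adds at most two
roots, which we discard at the end.

\begin{lemma}\label{lem-preimage}
  Let $V\le G$ fix $\sqrt{-1}$ and be presented with height $h$. Let
  $\Lambda\subseteq\Omega$ be $V$-invariant, and let $N\le V^\Lambda$
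  be given by generators. Suppose that the preimage $V'$ of $N$ in $V$
  has index at most $D$ in $G$. Then $V'$ can be presented in time
  $2^{O(n)}(Dh\,\size{f})^{O(1)}$, with height at most
  $h+\size{f}^{O(1)}+O(\log D)$.
\end{lemma}
\begin{proof}
  The distances between roots lie in an interval $[\delta,R]$, where
  $|\log\delta|$ and $|\log R|$ are polynomial in $\size{f}$. For a
  large integer $M$, choose Gaussian integers $z_\beta$ with
  $|M\beta-z_\beta|\le1$, and put
  $q_\alpha(X)=\prod_{\beta\in\Omega\setminus\{\alpha\}}(MX-z_\beta)$.
  Then $|q_\alpha(\alpha)|\ge(M\delta-1)^{n-1}$, while
  $|q_\alpha(\beta)|\le(MR+1)^{n-2}$ for $\beta\ne\alpha$. Some $M$ of
  polynomial bit length therefore makes
  $|q_\alpha(\beta)|<|q_\alpha(\alpha)|/(2\cdot n!)$ whenever
  $\beta\ne\alpha$. Define
  \[
  \eta=\sum_{g\in N}\prod_{\alpha\in\Lambda}q_\alpha(\alpha^g),
  \qquad P=\prod_{\alpha\in\Lambda}q_\alpha(\alpha).
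  \]
  For $v\in V$, the number $\eta^v$ is the same sum over the coset
  $Nv$. The identity contributes $P$, and every other permutation
  contributes less than $|P|/(2\cdot n!)$ in absolute value. So
  $|\eta|>|P|/2$, whereas $|\eta^v|<|P|/2$ for $v\in V\setminus V'$.
  Hence $V'=V\cap G_\eta$.

  The algebraic integer $\eta$ has degree at most $D$ and height
  $\size{f}^{O(1)}$. We approximate it by applying Lemma~\ref{lem-sum}
  to scaled approximations of the $q_\alpha(\beta)$. We then recover
  its minimal polynomial by~\cite{KLL88} and apply
  Lemma~\ref{lem-tools}(1). \qed
\end{proof}

\subsection{The recursive algorithm}

The procedure $\mathrm{Group}(U,\Lambda)$ takes a presented subgroup
$U$ that fixes $\sqrt{-1}$ and a nonempty $U$-invariant set
$\Lambda\subseteq\Omega$. It returns generators of $U^\Lambda$ and,
for every coset in $G/U$, the restriction to $\Lambda$ of one of its
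elements. If $\Lambda=\{\alpha\}$, the answer is read off from the
orbit of $(\theta_U,\alpha)$. Otherwise we use
Algorithm~\ref{alg-group}, in which all groups induced on $\Lambda_1$
and $\Lambda_2$ are found by recursive calls.

\begin{algorithm}[ht]
  \caption{$\mathrm{Group}(U,\Lambda)$, for
    $m=\#\Lambda\ge2$}\label{alg-group}
  \For{each balanced partition $\Lambda=\Lambda_1\cup\Lambda_2$}{
    $V:=U_{\Lambda_1}$\;
    \While{some maximal normal subgroup of $V^{\Lambda_1}$ has a
      preimage $V'$ in $V$ with $[U:V']\le\kappa^m$ and
      $(V')^{\Lambda_2}\ne V^{\Lambda_2}$}{$V:=V'$\;}
    Give the partition the score
    $[U:V]\cdot\#V^{\Lambda_1}\cdot\#V^{\Lambda_2}$\;
  }
  Take a partition of least score, with its subgroup $V$\;
  Combine $\mathrm{Group}(V,\Lambda_1)$ and
  $\mathrm{Group}(V,\Lambda_2)$ as described below\;
\end{algorithm}

\begin{proposition}\label{prop-product}
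  For a partition of least score, $V^\Lambda=V^{\Lambda_1}\times
  V^{\Lambda_2}$.
\end{proposition}
\begin{proof}
  The subgroup $V$ always contains $U_{(\Lambda)}$. So every score is
  at least $[U:V]\,\#V^\Lambda=\#U^\Lambda$, with equality exactly
  when $V^\Lambda$ is the direct product. It remains to show that
  equality occurs.

  Take the partition that Theorem~\ref{thm-split} gives for
  $U^\Lambda$. The group $P=U_{(\Lambda_1)}U_{(\Lambda_2)}$ is normal
  in $U_{\Lambda_1}$ and has index at most $\kappa^m$ in $U$. Suppose
  that $V\ge P$, as is true initially. The preimages $V'$ are the
  maximal normal subgroups of $V$ that contain $U_{(\Lambda_1)}$. By
  maximality, $(V')^{\Lambda_2}\ne V^{\Lambda_2}$ holds exactly when
  $V'$ also contains $U_{(\Lambda_2)}$. So the admissible $V'$ are the
  maximal normal subgroups of $V$ that contain $P$. The loop therefore
  ends with $V=P$, which induces a direct product. \qed
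\end{proof}

We can now describe the last line. For a coset $Vg$, the two calls
return restrictions $g_1|_{\Lambda_1}$ and $g_2|_{\Lambda_2}$ with
$g_1,g_2\in Vg$. By the proposition, some $v\in V$ agrees with
$g_1g_2^{-1}$ on $\Lambda_1$ and is trivial on $\Lambda_2$. The union
of the two restrictions is then the restriction of $vg_2\in Vg$ to
$\Lambda$. Lemma~\ref{lem-tools}(1) tells us which coset of $U$
contains $Vg$, so we obtain a restriction for every coset of $U$. The
group $U^\Lambda$ is generated by $V^{\Lambda_1}\times V^{\Lambda_2}$
and the restrictions found for the cosets $Vg\subseteq U$.

\begin{theorem}\label{thm-exp}
  There is a deterministic algorithm that, given $f\in\Q[X]$ of degree
  $n$, computes generators of $\Gal{f}$, as a permutation group on the
  complex roots of $f$, in time $2^{O(n)}\size{f}^{O(1)}$.
\end{theorem}
\begin{proof}
  Call $\mathrm{Group}(G_{\sqrt{-1}},\Omega)$. Its output generates
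  $G$, so only the running time is in question.

  The stabilizer $G_{\Lambda_1}$ is presented by
  $\prod_{\alpha\in\Lambda_1}(t-\alpha)$, for an integer $0\le t\le
  n4^n$ that makes the degree of this number largest. Intersecting it
  with $U$ gives $U_{\Lambda_1}$. The maximal normal subgroups of
  prime index in $V^{\Lambda_1}$ correspond to hyperplanes in its
  largest elementary abelian quotients, which have order at most $3^m$
  by Lemma~\ref{lem-abelian}. Every other maximal normal subgroup is
  the centralizer of a factor in a fixed chief series. So all of them
  can be listed in time $2^{O(m)}$, and Lemma~\ref{lem-preimage}
  presents the preimages. The while loop runs $O(m)$ times.

  A call on $m$ roots thus makes $2^{O(m)}$ calls on at most $3m/4$
  roots, and the index in $G$ grows by a factor of at most $\kappa^m$.
  Since $\sum_k(3/4)^kn=4n$, there are $2^{O(n)}$ calls in all, and
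  every index is $2^{O(n)}$. Each subgroup is reached through $O(n)$
  successive presentations, and each of these adds at most
  $\size{f}^{O(1)}$ to the height. Hence each call, apart from its
  recursive calls, takes time $2^{O(n)}\size{f}^{O(1)}$. \qed
\end{proof}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem-tools}}

An algebraic integer of degree at most $D$ and height at most $h$ has
a minimal polynomial with coefficients of $O(Dh)$ bits. This
polynomial can be recovered in polynomial time from an approximation
with polynomially many bits~\cite{KLL88}. Its roots can be isolated,
and approximated to any precision, in polynomial time. Polynomials
over a number field can also be factored in polynomial
time~\cite{landau85}.

\smallskip\noindent\emph{Part 1.} The pair $(\theta_A,\theta_B)$ has
at most $D^2$ conjugates. So for some integer $0\le t\le D^4$ the
number $\theta=\theta_A+t\theta_B$ separates them and presents $A\cap
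B$. We find such a $t$ by maximizing the degree of $\theta$. By
factoring over $\Q(\theta)$, we write $\theta_A$ and $\theta_B$ as
rational polynomials in $\theta$. Evaluating these at the conjugates
of $\theta$ lists the orbit of the pair. If $A\le B$, the pairs whose
second entry is $\theta_B$ give $B/A$. The same procedure, applied to
$\theta_B$ and $k$ conjugates of $\theta_A$, gives the $B$-orbits on
$(B/A)^k$.

\smallskip\noindent\emph{Part 2.} Form the graph on $G/A$ whose edges
are the $G$-orbits of the pairs $(A,Ag_i)$. The component of $A$ is
$C/A$. The polynomial $P(X)=\prod_{Ag\in C/A}(X-\theta_A^g)$ has
stabilizer $C$. It has at most $D$ conjugates, and they take distinct
values at some integer $0\le t\le D^3$. We find such a $t$ by
maximizing the degree of $P(t)$, and put $\theta_C=P(t)$. This has the
stated height. The minimal overgroups of $A$ are the minimal members
among the groups $\langle A,g\rangle$ with $g\notin A$. Repeating this
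inside $B$ gives a maximal chain, each term of which we present as an
overgroup of $A$.

\smallskip\noindent\emph{Part 3.} This is Landau's algorithm.
Intersect the $B$-conjugates of $A$ one at a time by part 1, and stop
if the index in $B$ exceeds $b$. There are at most $D$ rounds, and
each adds $O(\log(Db))$ to the height. If we do not stop, the result
is $K=\core_B(A)$. Write each element of $B/A$ as a rational
polynomial in $\theta_K$. Substituting the conjugates of $\theta_K$
that lie in $B/K$ gives the permutations induced by $B$. \qed

\end{document}
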